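\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Sa}{\mathbb{S}}
\newcommand{\RP}{\mathbb{RP}^2}
\newcommand{\hZ}{\hat{\Z}}
\newcommand{\oK}{\overline{K}}
\newcommand{\oM}{\overline{M}}
\newcommand{\tX}{\tilde{X}}
\newcommand{\tR}{\tilde{R}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Fl}{\mathbf{Fl}}
\newcommand{\Rep}{\mathbf{Rep}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{exmps}{Examples}

\begin{document}
\title{Rational points and base points of the\\ pro-algebraic fundamental group}
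\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In \cite{D} Deninger attaches to a pointed connected topological space $(X,x)$ and a field $K$ an affine group scheme $\pi_K(X,x)$, the Tannakian dual of the category of flat $K$-vector bundles on $X$. He identifies its group of components with the \'etale fundamental group of Kucharczyk and Scholze \cite{KS}, and he constructs a pseudo-torsor $P_X\to X$ under $\pi_K(X,x)(K)$ which plays the role of a universal covering. The fibre of $P_X$ over $y$ is the set of $K$-points of the scheme $\pi_K(X,x,y)$ of $\otimes$-isomorphisms between the fibre functors at $x$ and $y$.

For algebraic quotients of $\pi_K(X,x)$ his results are complete: the rational points are Zariski dense and the associated pseudo-torsor is a torsor \cite[Theorem 2.5]{D}. For the full group he proves that $P_X\to X$ is surjective if $X$ is path-connected or $K$ is algebraically closed \cite[Theorem 2.4]{D}. The second case rests on a theorem of Deligne \cite{De}, see also \cite{Wi}. Deninger leaves open whether $P_X$ is always a torsor, and whether the isomorphism class of $\pi_K(X,x)$ is independent of $x$. The theory was continued in \cite{DW}, with homotopy invariance, a Seifert--van Kampen theorem and the perfectness of $\pi_K(X,x)$. To our knowledge the two questions have not been answered.

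In this note we determine the fields for which Deninger's theorems pass from the algebraic quotients to the full group. Consider the following assertions, for all $x,y\in X$:
\begin{gather}
\pi_K(X,x,y)(K)\longrightarrow\pi_1^{\et}(X,x,y)\ \text{ is surjective,}\label{s1}\\
P_X\longrightarrow X\ \text{ is surjective,}\label{s2}\\
\pi_K(X,x)\cong\pi_K(X,y)\ \text{ as group schemes over }K.\label{s3}
\end{gather}
Assertion \eqref{s1} says that every \'etale path comes from a rational one, and it implies the other two. In section \ref{sec2} we show, for an arbitrary field $K$, that each of the three assertions holds for all connected spaces if and only if $K$ is \emph{coset compact}. This means that in the group of $K$-points of an algebraic group, a family of cosets of images of morphisms has a common point as soon as every finite subfamily has one.

Section \ref{sec3} makes the condition explicit. Let $L$ run through the finite extensions of $K$, put $\widehat{L^\times}=\varprojlim_n L^\times/L^{\times n}$, and consider the conditions
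\begin{itemize}
\item[(A)] if $\mathrm{char}\,K=p>0$, then no degree $[L:K]$ is divisible by $p$;
\item[(B)] every map $L^\times\to\widehat{L^\times}$ is surjective;
\item[(B$'$)] every $L^\times$ has a divisible subgroup of finite index;
\item[(C)] the image of every $L^\times$ in $\widehat{L^\times}$ is a $\hZ$-submodule.
\end{itemize}
A countable field, and more generally one of cardinality less than $2^{\aleph_0}$, is coset compact if and only if it is finite or satisfies (A) and (B$'$). Among such fields these are also exactly the ones for which $\pi_K(X,x)(K)$ is always Zariski dense. An infinite field of any cardinality for which all groups $L^\times/L^{\times n}$ are finite is coset compact if and only if it satisfies (A) and (B). Thus \eqref{s1}--\eqref{s3} hold over finite and real closed fields, and over certain fields with Galois group $\Z_\ell$. They fail over $\Q$ and $\Q_p$.

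For compact spaces the answer is different, and in section \ref{sec4} we obtain it for all perfect fields. Each of \eqref{s1}--\eqref{s3} holds for all compact connected spaces if and only if $K$ satisfies (C). A single space detects this, namely the solenoid $\Sa=(\R\times\hZ)/\Z$. Both of Deninger's questions have a negative answer already for compact metrizable spaces. For instance $\pi_\Q(\Sa\vee\RP,x)$ takes non-isomorphic values at different points $x$.

Cosets were used to control projective limits by Hochschild and Mostow \cite{HM}, and Wibmer \cite{Wi} used them to reprove Deligne's theorem. Our compactness condition is modelled on this, and on algebraic compactness of modules. The argument for the necessity of (A) adapts one of Kaplan, Scanlon and Wagner \cite{KSW}. Proposition \ref{p42}\,a) is a version of the theorem of Bass, Lubotzky, Magid and Mozes \cite{BLMM} that the identity component of the complex pro-algebraic completion of a finitely generated group is simply connected.

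\section{The fibres of the pseudo-torsor}\label{sec2}

An algebraic group is an affine group scheme of finite type over $K$, and torsors are right torsors. We write $\Fl_K(X)$ for the category of flat bundles and $\omega_x$ for the fibre functor at $x$. Let $X$ be connected and write $\pi=\pi_K(X,x)$ as the limit of its algebraic quotients $G_i$. We use the following results of Deninger.

\begin{itemize}
\item[(D1)] \cite[Theorems 2.4, 2.5]{D}. The group $G_i$ is reduced and $G_i(K)$ is Zariski dense, so $G_i$ is smooth. There is a torsor $P(G_i)\to X$ under the discrete group $G_i(K)$, pointed over $x$, such that the functor $\Rep_K(G_i)\to\Fl_K(X)$ is $V\mapsto P(G_i)\times^{G_i(K)}V$.
\item[(D2)] \cite[Theorems 3.3, 3.6]{D}. The quotients of $\pi$ and of $\pi_K(X,x,y)$ by $\pi^0$ are the pro-constant schemes given by $\pi_1^{\et}(X,x)$ and by the non-empty profinite set $\pi_1^{\et}(X,x,y)$.
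\end{itemize}

By (D1) the push-out of the $\pi$-torsor $\pi_K(X,x,y)$ to $G_i$ is trivial. For $\gamma\in\pi_1^{\et}(X,x,y)$ let $T_\gamma\subset\pi_K(X,x,y)$ be the fibre over $\gamma$. It is a torsor under $\pi^0=\varprojlim G_i^0$. Its push-out to $G_i^0$ is a connected component of a trivial $G_i$-torsor, and $G_i(K)$ is dense. Hence
\begin{equation}\label{finlevel}
\text{every push-out of $T_\gamma$ to an algebraic group has a $K$-point.}
\end{equation}
Assertion \eqref{s1} says that $T_\gamma$ itself has a $K$-point.

Let $G$ be an algebraic group. An \emph{algebraic coset} in $G(K)$ is a set $a f(H(K))$, where $a\in G(K)$ and $f:H\to G$ is a morphism of algebraic groups. The same definition applies in a trivial $G$-torsor. Points are algebraic cosets, and so are images of algebraic cosets under morphisms. Using fibre products one sees that non-empty preimages and non-empty finite intersections of algebraic cosets are algebraic cosets. We call $K$ \emph{coset compact} if, for every $G$, every family of algebraic cosets in $G(K)$ with the finite intersection property has non-empty intersection.

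\begin{prop}\label{p21}
Let $K$ be coset compact. Let $(H_i)$ be a projective system of algebraic groups over a directed set, and $(T_i)$ a projective system of trivial $H_i$-torsors with equivariant transition maps. Then $\varprojlim T_i(K)\neq\emptyset$. Its image in $T_i(K)$ is the intersection of the images of the $T_j(K)$ for $j\ge i$.
\end{prop}

\begin{proof}
Call a subset of $\prod_iT_i(K)$ basic if it is the preimage of an algebraic coset in a finite subproduct. For $j\ge i$ the condition $t_j\mapsto t_i$ defines a basic set. These sets have the finite intersection property because the index set is directed. Enlarge them to a maximal family $\mathcal F$ of basic sets with this property. Then $\mathcal F$ is closed under finite intersections, and it contains every basic set which meets all of its members.

For each $i$ the algebraic cosets $\mathrm{pr}_i(B)$, $B\in\mathcal F$, have a common point $t_i$. By maximality $\mathrm{pr}_i^{-1}(t_i)\in\mathcal F$. A set $B\in\mathcal F$ depends on a finite set $J$ of coordinates and meets $\bigcap_{i\in J}\mathrm{pr}_i^{-1}(t_i)$, so it contains $(t_i)$. Hence $(t_i)\in\varprojlim T_i(K)$. For the second assertion, apply the first to the fibres of the maps $T_j\to T_i$ over a point of the intersection. They are trivial torsors under the kernels of $H_j\to H_i$.
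\end{proof}

For the converse we need parallel transport in torsors. Let $G$ be an algebraic group and $Q$ a $G(K)$-torsor on $X$. It defines the $\otimes$-functor $\Phi_Q:V\mapsto Q\times^{G(K)}V$ from $\Rep_K(G)$ to $\Fl_K(X)$. By Tannaka duality \cite{DM}, the fibre $Q_z$ is the set of $\otimes$-isomorphisms from the forgetful functor to $\omega_z\Phi_Q$. Hence every $\xi\in\pi_K(X,x,y)(K)$ induces an equivariant bijection $\xi_Q:Q_x\to Q_y$. Suppose that $f:H\to G$ is a morphism, $Q'$ an $H(K)$-torsor, and $u:Q'\to Q$ a continuous $f$-equivariant map over $X$. Then $u$ gives a $\otimes$-isomorphism $\Phi_{Q'}f^*\cong\Phi_Q$, and therefore
\begin{equation}\label{nat}
u\circ\xi_{Q'}=\xi_Q\circ u .
\end{equation}

Let $I$ be a directed set without a largest element. Let $J$ be obtained from $I\times[0,1]$ by collapsing $I\times\{0\}$ to a point $x$, and give it the path metric. The \emph{broom} $B_I=J\cup\{y\}$ contains $J$ as an open subspace, and a basis of neighbourhoods of $y$ is given by the sets
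\[
U_{j,\varepsilon}=\{y\}\cup\{(k,t)\mid k\ge j,\ t>\varepsilon\},\qquad j\in I,\ 0<\varepsilon<1 .
\]
This is a Hausdorff space, and it is connected since $J$ is dense.

For a group $\Gamma$ and a family $g=(g_k)_{k\ge j}$ in $\Gamma$, glue $J\times\Gamma$ to $U_{j,\varepsilon}\times\Gamma$ by $(z,h)\sim(z,g_kh)$ for $z=(k,t)$. We obtain a $\Gamma$-torsor $Q(g)$ with distinguished points $e_x,e_y$ over $x,y$. It does not change if we increase $j$ or $\varepsilon$. Since $J$ is contractible and locally contractible, every $\Gamma$-torsor on $B_I$ has this form. In particular, torsors on $B_I$ lift along surjections of groups.

\begin{prop}\label{p22}
If $\pi_K(B_I,x,y)(K)\neq\emptyset$ for every $I$, then $K$ is coset compact.
\end{prop}

\begin{proof}
Let $I$ be a family of algebraic cosets in $G(K)$ with the finite intersection property. We may assume that it is closed under finite intersections, and we order it by reverse inclusion. If it has a largest element there is nothing to prove. Otherwise choose $\xi\in\pi_K(B_I,x,y)(K)$. For an algebraic group $H$ and a family $h=(h_k)_{k\ge j}$ in $H(K)$ define $\lambda(h)\in H(K)$ by $\xi_{Q(h)}(e_x)=e_y\lambda(h)$.

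Pick an element $g_k$ in each coset $k\in I$. Fix a coset $j=af(H(K))$ in $I$. For $k\ge j$ we can write $g_k=af(h_k)$ with $h_k\in H(K)$. The maps $(z,b)\mapsto(z,f(b))$ over $J$ and $(z,b)\mapsto(z,af(b))$ over $U_{j,\varepsilon}$ glue to an $f$-equivariant map $Q(h)\to Q(g)$. It sends $e_x$ to $e_x$ and $e_y$ to $e_ya$. By \eqref{nat} we get $\lambda(g)=af(\lambda(h))$. Thus $\lambda(g)$ lies in every coset of the family.
\end{proof}

Non-isomorphic fibre functors may have isomorphic automorphism groups. The next construction makes the difference visible in the groups.

\begin{prop}\label{p23}
Let $Z$ be a connected Hausdorff space with points $x,y$ such that $\pi_K(Z,x,y)(K)=\emptyset$. Let $X=Z\vee\RP$, where $\RP$ is attached at $x$.\\
a) The image of $\pi_K(X,y)(K)$ in $\pi_1^{\et}(X,y)$ lies in an open subgroup of index two.\\
b) If torsors on $Z$ lift along surjections of finite groups, then $\pi_K(X,x)$ and $\pi_K(X,y)$ are not isomorphic over $K$.
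\end{prop}

\begin{proof}
a) Let $q:\tX\to X$ be the connected double covering which consists of $S^2$ and two copies $Z_1,Z_2$ of $Z$, attached at antipodal points. Let $y_\nu\in Z_\nu$ be the points over $y$. The stabilizer $\pi_1^{\et}(\tX,y_1)$ of $y_1$ has index two in $\pi_1^{\et}(X,y)$.

Suppose that $\sigma\in\pi_K(X,y)(K)$ is not mapped into it. Then $\sigma$ interchanges the two primitive idempotents of the algebra $(q_*\underline K)_y$. For $E$ in $\Fl_K(\tX)$ the flat bundle $q_*E$ is a module over $q_*\underline K$, with fibre $E_{y_1}\oplus E_{y_2}$ at $y$. Therefore $\sigma$ maps $E_{y_1}$ isomorphically onto $E_{y_2}$, functorially in $E$. These isomorphisms respect tensor products, because $\sigma$ commutes with the maps $q_*E\otimes q_*E'\to q_*(E\otimes E')$. So $\omega_{y_1}\cong\omega_{y_2}$.

Let $r:\tX\to Z$ be the identity on $Z_1$ and send the rest to $x$. Then $r(y_1)=y$ and $r(y_2)=x$. Composing with $r^*$ we find $\omega_y\cong\omega_x$ on $\Fl_K(Z)$, a contradiction.

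b) A torsor on $\tX$ is given by torsors on $Z_1,S^2,Z_2$ and identifications of the fibres at the two attaching points. All these data, and a base point of the torsor, lift along a surjection of finite groups. Hence $\pi_1^{\et}(\tX,y_1)$ is a projective profinite group. It has cohomological dimension at most one and is therefore torsion free \cite[I, \S\S\,3.3, 3.4]{Se}. By a) and (D2), every element of order two in $\pi_K(X,y)(K)$ lies in the identity component. On the other hand, parallel transport along the non-trivial loop of $\RP$ is an element of order two in $\pi_K(X,x)(K)$. It acts non-trivially on $q^{-1}(x)$, so it lies outside the identity component.
\end{proof}

\begin{theorem}\label{t24}
For any field $K$ the following are equivalent.\\
a) $K$ is coset compact.\\
b) $\pi_K(X,x,y)(K)\to\pi_1^{\et}(X,x,y)$ is surjective for all connected $X$ and all $x,y\in X$.\\
c) $P_X\to X$ is surjective for all pointed connected spaces $(X,x)$.\\
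d) $\pi_K(X,x)\cong\pi_K(X,y)$ for all connected $X$ and all $x,y\in X$.\\
e) $\pi_K(X,x)(K)$ has dense image in $\pi_1^{\et}(X,x)$ for all pointed connected spaces $(X,x)$.\\
f) Two $K$-valued fibre functors on a Tannakian category over $K$ are isomorphic whenever they are isomorphic on every subcategory $\langle E\rangle^{\otimes}$.
\end{theorem}

\begin{proof}
By Proposition \ref{p21}, a) implies f). Together with \eqref{finlevel}, the same proposition shows that a) implies b). Clearly b) implies c) and e), and f) implies c) by (D1). A $K$-point of $\pi_K(X,x,y)$ induces an isomorphism of the two groups, so c) implies d). If a) fails, Proposition \ref{p22} provides a broom $Z$ with $\pi_K(Z,x,y)(K)=\emptyset$. By Proposition \ref{p23} both d) and e) fail for $Z\vee\RP$.
\end{proof}

\begin{rem}
Surjectivity is the most one can expect: there is no field over which $P_X$ is always a torsor. Let $X$ be the Hawaiian earring. A section of $P_X$ over a neighbourhood $U$ of the singular point would trivialize every flat bundle on $U$, by \cite[Theorem 2.4]{D}. But $U$ contains one of the circles, this circle is a retract of $X$, and it carries a non-trivial flat bundle.
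\end{rem}

\section{Determination of the coset compact fields}\label{sec3}

From now on $L$ denotes a finite extension of $K$.

\begin{prop}\label{p31}
Let $K$ be coset compact. Then $K$ satisfies {\rm(B)}. If $|K|<2^{\aleph_0}$ it satisfies {\rm(B$'$)}. If $K$ is infinite and perfect it satisfies {\rm(A)}.
\end{prop}

\begin{proof}
Weil restriction shows that every $L$ is coset compact. An element of $\widehat{L^\times}$ is a directed family of algebraic cosets in $\Gm(L)$, whence (B).

If the chain $L^{\times n!}$ is not stationary, then $\widehat{L^\times}$ has at least $2^{\aleph_0}$ elements. So for $|K|<2^{\aleph_0}$ some $L^{\times n}$ is divisible. It is a direct factor of $L^\times$, and a complement is killed by $n$ and hence finite. This is (B$'$).

Let $K$ be infinite and perfect of characteristic $p$, and put $\wp(t)=t^p-t$. We claim that $\wp(K)=K$. For $\F_p$-linearly independent $b_1,\dots,b_n\in K$ consider the surjection
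\[
\psi:\Ga^{n+1}\longrightarrow\Ga^n,\qquad (t,s_1,\dots,s_n)\longmapsto(b_\nu t-\wp(s_\nu))_\nu .
\]
Its kernel is \'etale over the $t$-line. No non-trivial $\F_p$-linear combination of the $b_\nu t$ lies in $\wp(\oK(t))$, since it has a simple pole at infinity. By Artin--Schreier theory the kernel is therefore connected. It is a smooth connected unipotent group of dimension one over a perfect field, so it is isomorphic to $\Ga$. Hence $\psi$ is surjective on $K$-points.

Suppose that $c\in K\setminus\wp(K)$, and let $\mathcal B$ be an $\F_p$-basis of $K$. For every function $\epsilon:\mathcal B\to\{0,1\}$ the algebraic cosets $b^{-1}(\epsilon(b)c+\wp(K))$, $b\in\mathcal B$, have the finite intersection property by what we just proved. So they have a common point. Different functions give different points, and $|\mathcal B|=|K|$. This yields $2^{|K|}\le|K|$, which proves the claim.

The claim applies to every $L$, so no $L$ has a cyclic extension of degree $p$. Thus no finite Galois group over $K$ has an element of order $p$, and (A) follows.
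\end{proof}

The following standard fact will be used twice. Let $K$ be perfect, and let $H\to G$ be an isogeny of smooth connected groups with $G$ semisimple and simply connected. Dividing $H$ by the identity component of the kernel gives a central isogeny onto $G$, hence an isomorphism. Therefore
\begin{equation}\label{bij}
H(\oK)\to G(\oK)\ \text{ and }\ H(K)\to G(K)\ \text{ are bijective.}
\end{equation}

\begin{prop}\label{p32}
Assume {\rm(A)} and {\rm(B)}, and that all groups $L^\times/L^{\times n}$ are finite.\\
a) The field $K$ is coset compact.\\
b) If {\rm(B$'$)} holds and $G$ is a smooth connected algebraic group, then some subgroup of finite index in $G(K)$ is contained in $f(H(K))$ for all surjections of algebraic groups $f:H\to G$.
\end{prop}

\begin{proof}
By (A) the field $K$ is perfect.

\emph{Step 1: cohomology.} Let $N$ be a unipotent algebraic group. Then $N(\oK)$ has a finite Galois stable filtration with abelian quotients. These are $\Q$-vector spaces in characteristic zero and $p$-primary torsion groups in characteristic $p$. By (A) the set $H^1(K,N(\oK))$ is trivial. So surjections with unipotent kernel are surjective on $K$-points.

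For a finite Galois module $Z$ the group $H^1(K,Z)$ is finite. Indeed the $p$-primary part has no cohomology by (A). The remaining part becomes a sum of modules $\mu_n$ over some Galois extension $L$, and we apply Kummer theory and inflation-restriction. So the image of an isogeny of smooth connected groups has finite index on $K$-points.

\emph{Step 2: tori.} Let $S$ be a torus, split by an extension $L$ of degree $d$. Give $S(K)$ and $S(L)$ the topologies defined by the subgroups of $n$-th powers. By our assumptions $S(L)\cong(L^\times)^{\dim S}$ is quasi-compact. The norm $S(L)\to S(K)$ is continuous. Its image contains $S(K)^d$, which has finite index by Step 1. Hence $S(K)$ is quasi-compact. Under (B$'$) the same argument shows that $S(K)$ has a divisible subgroup of finite index.

\emph{Step 3: surjections.} Let $G$ be smooth and connected, with unipotent radical $U$, and put $R=G/U$. Let $\tR$ be the simply connected covering of the derived group of $R$, let $S$ be the maximal central torus of $R$, and let $\rho:\tR\times S\to R$ be the natural isogeny. Define
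\[
B_n\subset G(K)\quad\text{as the preimage of}\quad\rho\big(\tR(K)\times S(K)^n\big).
\]
By Step 1 the $B_n$ have finite index. We claim that for every surjection $f:H\to G$ the group $f(H(K))$ contains some $B_n$.

We may assume that $H$ is smooth and connected. Its unipotent radical $U_H$ maps onto $U$. By Step 1 we have $U(K)\subset f(H(K))$, and $H(K)\to(H/U_H)(K)$ is surjective. So we may assume that $G=R$ and that $H$ is reductive. The maximal central torus of $H$ maps onto $S$, hence the $n$-th power map of $S$ factors through it for some $n$. Thus $S(K)^n\subset f(H(K))$. Let $H_1\subset H$ be the product of the almost simple factors which are not killed by $f$. It is defined over $K$ and maps by an isogeny onto the derived group of $R$. Applying \eqref{bij} to $(H_1\times_R\tR)^0_{\mathrm{red}}\to\tR$ we get $\rho(\tR(K))\subset f(H(K))$. This proves the claim. Under (B$'$) the intersection of all $B_n$ has finite index by Step 2, and b) follows.

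\emph{Step 4: compactness.} Let $G$ be as in Step 3. Let $(C_j)$ be a downward directed family of non-empty subsets of $G(K)$, each a union of left cosets of some $B_{n_j}$. Then $\bigcap C_j\neq\emptyset$. Namely, one of the finitely many left cosets of $B_1$ meets all $C_j$, and we may assume that it is $B_1$. Consider the set of $s\in S(K)$ such that $C_j$ contains the preimage of $\rho(\tR(K)\times\{s\})$. It is a non-empty union of cosets of $S(K)^{n_j}$, hence closed. By Step 2 these sets have a common point.

Now let $G$ be any algebraic group, and take a family of algebraic cosets in $G(K)$ which is closed under finite intersections. Among all presentations of its members choose one, $C_0=a_0f_0(H_0(K))$, with $\dim f_0(H_0)$ minimal. Put $G'=f_0(H_0)^0_{\mathrm{red}}$. For a member $C=af(H(K))$, the member $C\cap C_0$ is presented by $H\times_GH_0\to G$. By minimality $(H\times_GH_0)^0_{\mathrm{red}}$ maps onto $G'$. By Step 3 the set $C\cap C_0$ is a union of left cosets of one of the groups $B_n\subset G'(K)$. Moreover $C_0$ lies in finitely many left cosets of $G'(K)$, and one of them meets all $C\cap C_0$. After translating this coset to $G'(K)$, the previous paragraph gives a common point.
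\end{proof}

\begin{theorem}\label{t33}
1) Let $K$ be an infinite field for which all groups $L^\times/L^{\times n}$ are finite. Then $K$ is coset compact if and only if it satisfies {\rm(A)} and {\rm(B)}.\\
2) Let $K$ be finite or satisfy {\rm(A)} and {\rm(B$'$)}. Then $K$ is coset compact, and $\pi_K(X,x)(K)$ is Zariski dense in $\pi_K(X,x)$ for every pointed connected space.\\
3) If $|K|<2^{\aleph_0}$, then each of the two conclusions in 2) implies that $K$ is finite or satisfies {\rm(A)} and {\rm(B$'$)}.
\end{theorem}

\begin{proof}
1) If $K$ is imperfect, then $K^\times/K^{\times p}$ is the set of lines in a vector space of dimension greater than one over the infinite field $K^p$. So our field is perfect, and Propositions \ref{p31} and \ref{p32} apply.

2) Finite fields are obviously coset compact. Condition (B$'$) implies (B) and the finiteness of $L^\times/L^{\times n}$, so in the other case we can use Proposition \ref{p32}. Write $\pi_K(X,x)=\varprojlim G_i$ as in (D1). For fixed $i$, the images of the $G_j(K)$ in $G_i(K)$ form a directed family. They contain a common subgroup of finite index, trivially if $K$ is finite and otherwise by Proposition \ref{p32}\,b). So there is a smallest one. By Proposition \ref{p21} it is the image of $\pi_K(X,x)(K)$. It is dense because $G_j(K)$ is dense in $G_j$ and $G_j\to G_i$ is surjective.

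3) Zariski density for all spaces implies e) of Theorem \ref{t24}, so $K$ is coset compact in both cases. Proposition \ref{p31} gives (B$'$), and then 1) gives (A) if $K$ is infinite.
\end{proof}

\begin{exmps}
a) Algebraically closed and real closed fields satisfy (A) and (B$'$).

b) Let $K$ be perfect with absolute Galois group $\Z_\ell$, where $\ell\neq\mathrm{char}\,K$, and assume that the $\ell$-adic cyclotomic character is injective. There are such fields in $\overline\Q$ and in $\overline\F_p$. Here $L^\times/L^{\times n}$ is the group of coinvariants of the $\ell$-primary part of $\mu_n$. Its order is bounded in $n$, so (A) and (B$'$) hold.

c) If some $L^\times$ has a non-zero homomorphism to $\Z$, then (B) fails. This excludes all infinite finitely generated fields and all non-archimedean local fields. A non-principal ultrapower of $\Q_p$ over $\N$ is coset compact by Theorem \ref{t33}, 1), since (B) holds by countable saturation. It does not satisfy (B$'$).

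d) The finiteness hypothesis in Theorem \ref{t33}, 1) cannot be dropped. By Dirichlet's theorem and quadratic reciprocity we can choose inductively distinct primes $q_i,c_i\equiv1\bmod4$, $i\in\N$, such that $c_i$ is a square modulo $q_j$ exactly when $i\neq j$. By Legendre's theorem, $c_i$ is a norm from $\Q(\sqrt{q_j})$ exactly when $i\ne j$. Let $K$ and $\N^*$ be the ultrapowers of $\Q$ and $\N$ for a non-principal ultrafilter on $\N$. Both have cardinality $2^{\aleph_0}$, and $K$ satisfies (A) and (B). For $j\in\N^*$ let $N_j\subset K^\times$ be the group of norms from $K(\sqrt{q_j})$. Then $c_i\in N_j$ exactly when $i\neq j$. Hence for each $\epsilon:\N^*\to\{0,1\}$ the algebraic cosets $c_j^{\epsilon(j)}N_j$ have the finite intersection property. Counting as in Proposition \ref{p31} shows that $K$ is not coset compact.
\end{exmps}

\section{Compact spaces}\label{sec4}

Compact spaces are Hausdorff by definition. Let $\Sa=(\R\times\hZ)/\Z$ be the solenoid, where $\Z$ is embedded diagonally. We take $x=[0,0]$ as its base point and put $y_a=[0,-a]$ for $a\in\hZ$.

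\begin{prop}\label{p41}
Let $K$ be any field. If $\pi_K(\Sa,x,y_a)(K)\neq\emptyset$, then for every $L$ and every $t\in L^\times$ the element $t^a\in\widehat{L^\times}$ lies in the image of $L^\times$.
\end{prop}

\begin{proof}
View $L^\times$ as the group of $K$-points of the Weil restriction of $\Gm$. Let $Q$ be the push-out of the $\Z$-torsor $\R\times\hZ\to\Sa$ along $m\mapsto t^m$. The subspace $\R\times n\hZ$ is an $n\Z$-torsor over $\Sa$. Let $Q_n$ be its push-out along $nm\mapsto t^m$. The map $u_n:Q_n\to Q$, $[e,g]\mapsto[e,g^n]$, is equivariant for the $n$-th power map.

Given $\xi\in\pi_K(\Sa,x,y_a)(K)$, define $s\in L^\times$ by $\xi_Q[(0,0),1]=[(0,-a),s]$. By \eqref{nat} this point lies in the image of $u_n$. So it equals
\[
[(m,m-a),g^n]=[(0,-a),t^mg^n]
\]
for some $g\in L^\times$ and some integer $m\equiv a\bmod n\hZ$. As this holds for all $n$, the image of $s$ in $\widehat{L^\times}$ is $t^a$.
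\end{proof}

We now study $\pi=\pi_K(X,x)$ for a compact connected space $X$ and a perfect field $K$ of characteristic $p\ge0$.

For a group $\Gamma$ let $\Gamma^{\alg}$ be the pro-algebraic completion over $K$. If $\Delta\subset\Gamma$ has finite index, then $\Delta^{\alg}$ is an open and closed subgroup of $\Gamma^{\alg}$, and its translates by $\Gamma/\Delta$ partition $\Gamma^{\alg}$. A $\Gamma$-torsor on $X$, pointed over $x$, defines a morphism $\pi\to\Gamma^{\alg}$, which sends $\pi^0$ into every such $\Delta^{\alg}$.

Every morphism $\phi:\pi^0\to G$ to an algebraic group has a factorization
\begin{equation}\label{fact}
\phi:\ \pi^0\longrightarrow\Delta^{\alg}\xrightarrow{\ \delta^{\alg}\ }G .
\end{equation}
Here $\Delta$ has finite index in a finitely generated group $\Gamma$, the first map comes from a pointed $\Gamma$-torsor $Q$ on $X$, and $\delta:\Delta\to G(K)$ is a homomorphism. To see this, factor $\phi$ through some $G_i^0$. Since $X$ is compact, $P(G_i)$ has a finite atlas whose transition functions take finitely many values, by the argument of \cite[Proposition 2.7]{D}. So it has a reduction $Q$ to a finitely generated subgroup $\Gamma\subset G_i(K)$. After a translation $Q$ contains the base point. By (D1) the map $\pi\to G_i$ factors through $\Gamma^{\alg}$, and we take $\Delta=\Gamma\cap G_i^0(K)$. In \eqref{fact} we may always replace $\Delta$ by a subgroup of finite index.

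\begin{prop}\label{p42}
a) A morphism $\pi^0\to G$ lifts along every isogeny $f:G'\to G$ of smooth connected algebraic groups.\\
b) If $p>0$, then every morphism from $\pi^0$ to a unipotent algebraic group is trivial.
\end{prop}

\begin{proof}
Choose a factorization \eqref{fact}.

a) The group $Z=(\ker f)(\oK)$ is finite and central, and $G(K)/f(G'(K))$ embeds into the abelian torsion group $H^1(K,Z)$. Since $\Delta$ is finitely generated, we may shrink it so that $\delta(\Delta)\subset f(G'(K))$. The preimage of $\delta(\Delta)$ in $G'(K)$ is a finitely generated linear group, hence residually finite by Malcev's theorem. So it has a subgroup of finite index which meets $Z$ trivially. After shrinking $\Delta$ once more, $\delta$ lifts to $G'(K)$.

b) The group $\delta(\Delta)$ is finitely generated, nilpotent and torsion, hence finite. So we may shrink $\Delta$ until $\delta$ is trivial.
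\end{proof}

Let $U_i$ be the unipotent radical of $G_i^0$. The $U_i$ form a projective system with surjective transition maps. Put $U=\varprojlim U_i$ and $R=\pi^0/U=\varprojlim G_i^0/U_i$.

\begin{prop}\label{p43}
a) We have $R=\prod_\alpha S_\alpha\times\prod_\beta R_\beta$. Each $S_\alpha$ is the projective limit of copies of one torus under the power maps. Each $R_\beta$ is a projective limit of simply connected semisimple groups under isogenies.\\
b) Every $U$-torsor over $K$ is trivial.
\end{prop}

\begin{proof}
a) By Proposition \ref{p42}\,a), the quotients of $R$ which are products of a simply connected semisimple group and a torus are cofinal among the algebraic quotients. Surjections between such groups respect the two factors. A surjection of simply connected groups kills some of the $K$-simple factors, and it maps the others by isogenies onto distinct $K$-simple factors. Hence $R=S\times\prod_\beta R_\beta$ with a pro-torus $S$ and groups $R_\beta$ as stated. The character group of $S$ is torsion free, and it is divisible by Proposition \ref{p42}\,a). Being a discrete Galois module over $\Q$, it is a direct sum of finite dimensional submodules. A Galois stable lattice in such a summand defines the required torus.

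b) For a projective limit $N$ of smooth connected unipotent groups under surjections, let $N'$ be the closed subgroup generated by the image of
\begin{equation}\label{word}
N^3\longrightarrow N,\qquad(u,v,w)\longmapsto[u,v]\,w^p .
\end{equation}
It is normal and again a limit of this kind. Put $U^{(0)}=U$ and $U^{(n+1)}=(U^{(n)})'$. This series terminates in each $U_i$, so $U=\varprojlim U/U^{(n)}$. Lifting a point step by step, it suffices to prove that all torsors under the groups $U^{(n)}/U^{(n+1)}$ are trivial. For $p=0$ these groups are products of copies of $\Ga$, and we are done.

Let $p>0$. The ring $\Oh(\pi^0)$ is perfect, by \cite{DW} or by Proposition \ref{p42}\,a) applied to Frobenius isogenies. The same then holds for its reduced quotients $\Oh(U^{(n)})$. It also holds for their subrings of invariants under the reduced groups $U^{(n+1)}$. Let $\Lambda=K[F,F^{-1}]$ with $Fc=c^pF$, and let $F$ act on perfect $K$-algebras as the $p$-th power map. For a perfect group $N$ put $M(N)=\Hom(N,\Ga)$, a $\Lambda$-submodule of $\Oh(N)$.

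A $\Lambda$-module is free if and only if it has the form $\bigoplus_{k\in\Z}F^kM_0$ for a $K$-subspace $M_0$. So the tensor product over $K$ of a free module with any module, with $F$ acting diagonally, is free. Submodules of free modules are free, since $\Lambda$ is a principal left ideal domain.

We shall show that all $M(U^{(n)})$ are free. This suffices, for the following reason. The group $W=U^{(n)}/U^{(n+1)}$ is commutative, perfect and killed by $p$, so its Verschiebung vanishes. On such groups $\Hom(-,\Ga)$ is an anti-equivalence with $K[F]$-modules \cite[IV, \S\,3, 6.7]{DG}. Since $M(W)=M(U^{(n)})$ is free, $W$ is a product of copies of $\varprojlim(\Ga,F)$. Over a perfect field all torsors under such a product are trivial.

\emph{The module $M=M(U)$ is free.} Conjugation makes $M$ a representation of $R$. We have $M^R=0$. Indeed, a non-zero invariant comes from a $G_i^0$-invariant surjection $\chi:U_i\to\Ga$. Then $G_i^0/\ker\chi$ is a central extension of the reductive group $G_i^0/U_i$ by $\Ga$. It has a section as a scheme, and it splits because the second Hochschild cohomology of a reductive group with trivial coefficients vanishes \cite[II, 4.11]{J}. This contradicts Proposition \ref{p42}\,b).

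By \eqref{bij} the transition maps defining $R_\beta$ are bijective on $\oK$-points. Over $\oK$, choose finitely many tori which generate one of the groups in this system. Their reduced preimages give finitely many pro-tori in $R_{\beta,\oK}$ which generate $R_\beta(\oK)$. Let $\Sigma$ run through these pro-tori, for all $\beta$, together with $S_{\oK}$. Put $\oM=M\otimes_K\oK$. A vector of $\oM$ is fixed by all but finitely many $\Sigma$, and only $0$ is fixed by all of them. We obtain $\Lambda$-linear injections
\[
M\hookrightarrow\oM\hookrightarrow\bigoplus_\Sigma\oM/\oM^{\Sigma}.
\]
Now $\oM/\oM^\Sigma$ is the sum of the weight spaces $\oM_\chi$ with $\chi\neq0$, and $F\oM_\chi=\oM_{p\chi}$. The character group of $\Sigma$ is torsion free, so $p^\Z$ acts freely on the non-zero weights. Hence $\oM/\oM^\Sigma$ is free, and so is $M$.

\emph{If $N=U^{(n)}$ and $M(N)$ is free, then $M(N')$ is free.} Let $\mathcal I\subset\Oh(N^3)$ be the augmentation ideal. Let $\mathcal I_k$ be the kernel of the iterated reduced comultiplication $\mathcal I\to\mathcal I^{\otimes(k+1)}$. These maps commute with $F$. Since $N^3$ is pro-unipotent, $\mathcal I$ is the union of the $\mathcal I_k$, and $\mathcal I_k/\mathcal I_{k-1}$ embeds into the $k$-th tensor power of the module of primitive elements $M(N^3)=M(N)^3$. So all $\mathcal I_k/\mathcal I_{k-1}$ are free, and hence $\mathcal I$ is free. Composition with \eqref{word} embeds $M(N')$ into $\mathcal I$. This completes the induction.
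\end{proof}

\begin{theorem}\label{t44}
Let $K$ be a perfect field, or any field with $|K|<2^{\aleph_0}$. The following are equivalent.\\
a) $K$ satisfies {\rm(C)}.\\
b) $\pi_K(X,x,y)(K)\to\pi_1^{\et}(X,x,y)$ is surjective for all compact connected $X$ and all $x,y\in X$.\\
c) $P_X\to X$ is surjective for all pointed compact connected spaces $(X,x)$.\\
d) $\pi_K(X,x)\cong\pi_K(X,y)$ for all compact connected $X$ and all $x,y\in X$.\\
e) $P_{\Sa}\to\Sa$ is surjective.
\end{theorem}

\begin{proof}
The implications b) $\Rightarrow$ c) $\Rightarrow$ d) are clear. The group $\pi_1^{\et}(\Sa,x)$ is trivial \cite[section 4]{D}, so Proposition \ref{p23}\,b) applies to $Z=\Sa$ and gives d) $\Rightarrow$ e). Proposition \ref{p41} gives e) $\Rightarrow$ a). None of this uses the hypothesis on $K$.

Assume (C). If $K$ has characteristic $p>0$ and $t\in K\setminus K^p$, then $a\mapsto t^a$ embeds $\Z_p$ into $\widehat{K^\times}$, so (C) forces $|K|\ge2^{\aleph_0}$. Hence $K$ is perfect.

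For every torus $S$ the image of $S(K)$ in $\varprojlim S(K)/S(K)^n$ is a $\hZ$-submodule. Namely, let $L$ be a splitting field of degree $d$, let $s\in S(K)$, and write $a\in\hZ$ as $r+da'$ with $r\in\Z$ and $a'\in\hZ$. By (C) some $u\in S(L)$ represents $s^{a'}$. Then $s^rN_{L/K}(u)$ represents $s^a$.

Let $X$ be compact and connected, and put $T=T_\gamma$ for some $\gamma\in\pi_1^{\et}(X,x,y)$. We must show that $T(K)\neq\emptyset$. By Proposition \ref{p43}\,b), every $K$-point of $T/U$ lifts to $T$. By Proposition \ref{p43}\,a), the torsor $T/U$ is the product of the push-outs of $T$ to the groups $R_\beta$ and $S_\alpha$. The push-out to $R_\beta$ has a $K$-point by \eqref{finlevel} and \eqref{bij}.

The map $\pi^0\to S_\alpha$ is a family of morphisms $\phi_n:\pi^0\to S$ to a torus $S$, with $\phi_{mn}^m=\phi_n$. The group $\Hom(\pi^0,S)$ is torsion free, so $\phi_n$ is the only $n$-th root of $\phi_1$. Let $T_n$ be the push-out of $T$ along $\phi_n$. It remains to find a point in $\varprojlim T_n(K)$.

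Choose a factorization \eqref{fact} of $\phi_1$, with $\Delta$ so small that the finitely generated abelian group $A=\delta(\Delta)\subset S(K)$ is torsion free. A point of $Q_y$ identifies the fibre functor at $y$ on $\Rep_K(\Gamma)$ with the forgetful functor. This gives a morphism $\theta:T\to\Gamma^{\alg}$ which is equivariant for $\pi^0\to\Gamma^{\alg}$. Changing the point translates $\theta$ by an element of $\Gamma$. Since $T$ is connected, we can arrange that $\theta(T)\subset\Delta^{\alg}$. Then $\delta^{\alg}\theta$ identifies $T_1$ with $S$.

Put $\Delta_n=\delta^{-1}(A^n)$, and let $\delta_n:\Delta_n\to A$ be the homomorphism with $\delta_n^n=\delta$. We have $\theta(T)\subset d_n\Delta_n^{\alg}$ for some $d_n\in\Delta$. The elements $a_n=\delta(d_n)$ are compatible and define an element of $\varprojlim A/A^n=A\otimes\hZ$. The morphism
\[
T\longrightarrow S,\qquad\tau\longmapsto\delta_n^{\alg}(d_n^{-1}\theta(\tau))
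\]
is equivariant for an $n$-th root of $\phi_1$, that is, for $\phi_n$. So it identifies $T_n$ with $S$, and under these identifications $T_n\to T_1$ becomes $u\mapsto a_nu^n$.

Since the image of $S(K)$ is a $\hZ$-submodule, there is an $s\in S(K)$ with $s\in a_nS(K)^n$ for all $n$. The fibres of $T_n(K)\to T_1(K)$ over $s$ are therefore non-empty. They are finite, so their projective limit is non-empty.
\end{proof}

\begin{cor}\label{c45}
Let $K$ be a field with a non-zero homomorphism $K^\times\to\Z$, for example a global field or a non-archimedean local field. Then the image of $P_{\Sa}\to\Sa$ is exactly the path component of $x$. Let $X=\Sa\vee\RP$, attached at $x$. For every $y\in\Sa$ outside that path component we have $\pi_K(X,x)\not\cong\pi_K(X,y)$.
\end{cor}

\begin{proof}
Paths give $K$-points of $\pi_K(\Sa,x,y)$, and every point of $\Sa$ is joined by a path to some $y_a$. Choose a surjection $v:K^\times\to\Z$ and an element $t$ with $v(t)=1$. If the fibre over $y_a$ is non-empty, Proposition \ref{p41} gives an $s\in K^\times$ with $v(s)=a$ in $\hZ$. So $a\in\Z$, and $y_a$ lies in the path component of $x$. The second assertion follows from Proposition \ref{p23}\,b).
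\end{proof}

\begin{rem}
The answers for compact and for arbitrary spaces do differ. Every algebraic extension of $\F_p$ satisfies (C), because its multiplicative group is torsion. By Theorem \ref{t33} it is not coset compact if it is infinite and has an extension of degree $p$. In characteristic zero, the ultrapower of $\Q$ in Example d) satisfies (C) without being coset compact.
\end{rem}

Two points are not settled here. For compact spaces and imperfect fields of cardinality at least $2^{\aleph_0}$ we have only proved that (C) is necessary. For arbitrary spaces and the fields not covered by Theorem \ref{t33}, the criterion of Theorem \ref{t24} is exact but less explicit. Example d) shows that a more explicit form of it would have to take norm groups into account.

\end{document}
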